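\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CL}{{\mathcal {L}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\NS}{{\mathrm{NS}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand\Nef{\mathrm{Nef}}
\newcommand\Amp{\mathrm{Amp}}
\newcommand\Psef{\mathrm{Psef}}
\newcommand\BBig{\mathrm{Big}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Nef cone and successive minima: completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

In this paper, we give short proofs of the two theorems of Guo--Yuan \cite{GY25} on the product $C\times J$ of a curve with its Jacobian variety. The first determines the cones of divisors when the Picard number is $3$, and the second gives a counterexample to Zhang's inequality of successive minima over the function field of $J$. We deduce both from one identity, obtained by completing a square. A separate argument at the end shows that the second theorem needs no assumption on the Picard number.

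\subsection{The cones}

Fix an algebraically closed field $k$ of any characteristic, and a smooth projective curve $C$ over $k$ of genus $g>1$, with Jacobian variety $J$. Varieties and curves are integral. We write line bundles additively, and $\equiv$ stands for numerical equivalence. The space $\NS(C\times J)_\RR$, of dimension $\rho(C\times J)$, contains the open convex cones $\Amp(C\times J)\subseteq\BBig(C\times J)$ of ample classes and of big classes. Their closures are the nef cone $\Nef(C\times J)$ and the pseudo-effective cone $\Psef(C\times J)$ (cf. \cite{Laz04}).

We keep the notation of \cite{GY25}. Choose $\alpha\in\Pic(C)$ with $(2g-2)\alpha=\omega_{C/k}$, and embed $C$ in $J$ by $i_\alpha(x)=x-\alpha$. The sum of $g-1$ copies of $i_\alpha(C)$ is the theta divisor $\theta$. When $J$ is identified with its dual by means of $\theta$, the Poincar\'e bundle is
\[
P=s^*\theta-q_1^*\theta-q_2^*\theta,
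\]
where $s,q_1,q_2:J\times J\to J$ are the addition and the two projections. With $p_1,p_2$ the projections of $C\times J$, put
\[
\alpha_1=p_1^*\alpha,\qquad \theta_2=p_2^*\theta,\qquad Q=(i_\alpha\times\id)^*P.
\]
The first result to be proved is \cite[Thm. 1.1]{GY25}.

\begin{theorem}[Theorem \ref{cone thm}]\label{intro cone}
If $\rho(C\times J)=3$, then
\begin{align*}
\Amp(C\times J)=\BBig(C\times J)&=\{a\alpha_1+b\theta_2+cQ:\ a>0,\ b>0,\ ab>gc^2\},\\
\Nef(C\times J)=\Psef(C\times J)&=\{a\alpha_1+b\theta_2+cQ:\ a\geq0,\ b\geq0,\ ab\geq gc^2\}.
\end{align*}
\end{theorem}

The idea is to remove the mixed term $Q$ by a change of variables. For integers $a,b,c$ with $b>0$, the finite morphism
\[
\varphi_{c,b}:C\times J\lra C\times J,\qquad (x,y)\longmapsto (x,\ c(x-\alpha)+by)
\]
satisfies
\[
b\,(a\alpha_1+b\theta_2+cQ)\ \equiv\ \varphi_{c,b}^*\big((ab-gc^2)\,\alpha_1+\theta_2\big).
\]
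The positivity of the right-hand side is decided by the sign of $ab-gc^2$, and this gives the theorem.

\subsection{Successive minima}

Let $K=k(J)$, so that $C_K$ is the generic fiber of $p_2:C\times J\to J$, and let
\[
\CL=g\alpha_1+\theta_2+Q.
\]
For $x\in C_K(\ol K)$, write $\deg(x)=[K(x):K]$, and let $\bar x$ be the prime divisor of $C\times J$ obtained as the closure of $x$. The heights of $x$ and of $C_K$ are
\[
h_\CL^\theta(x)=\frac{\bar x\cdot\CL\cdot\theta_2^{g-1}}{\deg(x)},\qquad
h_\CL^\theta(C_K)=\frac{\CL^2\cdot\theta_2^{g-1}}{2\deg(\CL_K)}.
\]
With $U$ running through the non-empty open subsets of $C_K$, the essential minimum and the absolute minimum are
\[
e_1(h_\CL^\theta)=\sup_U\inf_{x\in U(\ol K)}h_\CL^\theta(x),\qquad
e_2(h_\CL^\theta)=\inf_{x\in C_K(\ol K)}h_\CL^\theta(x).
\]
The second result to be proved is \cite[Thm. 1.2]{GY25}.

\begin{theorem}[Theorem \ref{minima thm}]\label{intro minima}
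If $\rho(C\times J)=3$, then
\[
e_1(h_\CL^\theta)=e_2(h_\CL^\theta)=\Big(g-\frac1g\Big)(g-1)!,\qquad
h_\CL^\theta(C_K)=(g-1)\,(g-1)!.
\]
The common value of the minima is the height of every term of a sequence $(x_n)_n$ in $C_K(\ol K)$ with $\deg(x_n)\to\infty$.
\end{theorem}

All the intersection numbers needed here come from taking the top self-intersection of both sides of the identity above. We also prove the following complement, which plays no role in the proofs of the first two theorems.

\begin{theorem}[Theorem \ref{general thm}]\label{intro general}
The conclusions of Theorem \ref{intro minima} hold for every $C$ of genus $g>1$, whatever the value of $\rho(C\times J)$.
\end{theorem}

Zhang's theorem \cite[Thm. 6.3]{Zha92} bounds the height of a curve over a number field from below by $\frac12(e_1+e_2)$. Guo--Yuan found Theorem \ref{intro minima} as a counterexample to the version for higher-dimensional function fields stated in \cite[Prop. 4.3]{Gub07}. Hultberg \cite{Hul26} has since recovered the inequality over globally valued fields by changing the definition of the minima.

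Let us say what we take from earlier work. Formula \eqref{pullback} below is \cite[Prop. 2.2]{GY25}, and we include its short proof. The quadratic minimization and the points $x_n$ in the proof of Theorem \ref{intro minima} are also due to Guo--Yuan. They use \eqref{pullback} to produce nef classes on the boundary of the cone, and then bound the big cone by computing intersections with $g$-th powers of real limits of these classes. Here two test curves suffice. For the heights, they compute on $C\times C$ using Poincar\'e's formula, the see-saw theorem and adjunction, and they construct $x_n$ using miracle flatness. Our proofs of Theorems \ref{intro cone} and \ref{intro minima} omit these steps, as well as the decomposition of $\Pic(C\times J)$. Poincar\'e's formula and the see-saw theorem are invoked only for Theorem \ref{intro general}.

The change of variables has a precedent in Debarre--Ein--Lazarsfeld--Voisin \cite[\S3]{DELV11}. For a principally polarized abelian variety $A$, they identify the natural divisor classes on $A\times A$ with binary quadratic forms, and study the cones through the action of integral $2\times2$ matrices. The maps $\varphi_{c,b}$ are given by triangular matrices which preserve $C\times J\subset J\times J$.

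\section{The cones}

\subsection{Preliminary results}

We use the following textbook facts about $J$.
\begin{enumerate}[(i)]
\item The divisor $\theta$ is ample, $\theta^g=g!$, and $\deg(i_\alpha^*\theta)=g$ (cf. \cite[pp. 74--76]{Ser89} and \cite[\S16]{Mum08}).
\item For $n\in\ZZ$ and $B\in\Pic(J)$, we have $[n]^*B\equiv n^2B$. If $n\neq0$, then $[n]$ is finite and surjective of degree $n^{2g}$ (cf. \cite[\S6, \S8]{Mum08}).
\item (Theorem of the cube.) For morphisms $u,v$ from a variety to $J$, the class $(u+v)^*\theta-u^*\theta-v^*\theta$ is additive in $u$ and in $v$ (cf. \cite[\S6]{Mum08}).
\end{enumerate}

By its definition, $Q$ is trivial on $C\times0$, and its restriction to $x\times J$ is the difference of two translates of $\theta$. Hence a class $D=a\alpha_1+b\theta_2+cQ$ satisfies
\begin{equation}\label{fibers}
\deg(D|_{C\times0})=a,\qquad D|_{x\times J}\equiv b\theta\quad (x\in C(k)).
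\end{equation}
Moreover, $Q$ has degree $4g-g-g\neq0$ on the graph of $i_\alpha$. So $\alpha_1,\theta_2,Q$ are linearly independent in $\NS(C\times J)_\RR$, and they form a basis if $\rho(C\times J)=3$.

For $m,n\in\ZZ$, define $f_{m,n}:C\times J\to J$ and $\varphi_{m,n}:C\times J\to C\times J$ by
\[
f_{m,n}(x,y)=m(x-\alpha)+ny,\qquad \varphi_{m,n}=(p_1,f_{m,n}).
\]
Note that $\varphi_{m,1}$ is an automorphism with inverse $\varphi_{-m,1}$. Thus for $n\neq0$, the morphism $\varphi_{m,n}=\varphi_{m,1}\circ(\id\times[n])$ is finite and surjective of degree $n^{2g}$.

\begin{proposition}\label{square prop}
Let $D=a\alpha_1+b\theta_2+cQ$ with $a,b,c\in\ZZ$, and put $\delta=ab-gc^2$. Then
\begin{equation}\label{square}
bD\ \equiv\ \delta\alpha_1+f_{c,b}^*\theta\ =\ \varphi_{c,b}^*(\delta\alpha_1+\theta_2).
\end{equation}
\end{proposition}

\begin{proof}
For $u=i_\alpha\circ p_1$ and $v=p_2$, the class in (iii) is $Q$. Therefore $(mu+nv)^*\theta=(mu)^*\theta+(nv)^*\theta+mnQ$. By (i) and (ii), this reads
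\begin{equation}\label{pullback}
f_{m,n}^*\theta\equiv gm^2\alpha_1+n^2\theta_2+mnQ.
\end{equation}
Take $(m,n)=(c,b)$ and add $\delta\alpha_1$ to both sides.
\end{proof}

\subsection{Determination of the cones}

\begin{theorem}[Theorem \ref{intro cone}]\label{cone thm}
If $\rho(C\times J)=3$, then $\Amp(C\times J)$ and $\BBig(C\times J)$ are both equal to
\[
\Sigma=\{a\alpha_1+b\theta_2+cQ:\ a>0,\ b>0,\ ab>gc^2\},
\]
and $\Nef(C\times J)$ and $\Psef(C\times J)$ are both given by $a\geq0$, $b\geq0$, $ab\geq gc^2$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by taking closures. The three sets in the first are open convex cones, so it is enough to compare their points $D=a\alpha_1+b\theta_2+cQ$ with $a,b,c\in\ZZ$. Put $\delta=ab-gc^2$.

Suppose that $D\in\Sigma$. By \eqref{square}, $bD$ is the pull-back of the ample class $\delta\alpha_1+\theta_2$ by a finite morphism. So $D$ is ample, and in particular big.

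Conversely, suppose that $D$ is big. By Kodaira's lemma (cf. \cite[Cor. 2.2.7]{Laz04}), a positive multiple of $D$ is the sum of an ample divisor and an effective divisor $E$. Fix a closed point $z$ outside the support of $E$. Then $D\cdot\Gamma>0$ for every curve $\Gamma$ through $z$. Choosing $\Gamma$ in a fiber of $p_1$, we get $b>0$ from \eqref{fibers}. Next choose $\Gamma$ through $z$ in a fiber of $f_{c,b}$, which is possible since $\dim(C\times J)>\dim J$. Then \eqref{square} gives
\[
0<b\,(D\cdot\Gamma)=\delta\,(\alpha_1\cdot\Gamma).
\]
As $\alpha_1$ is nef, we get $\delta>0$, and then $a>0$. Thus $D\in\Sigma$.
\end{proof}

\section{The successive minima}

\subsection{Computation of the minima}

We begin with the intersection pairing which defines the heights.

\begin{lemma}\label{pairing}
For real classes $D=a\alpha_1+b\theta_2+cQ$ and $D'=a'\alpha_1+b'\theta_2+c'Q$,
\[
D\cdot D'\cdot\theta_2^{g-1}=g!\,(ab'+a'b-2cc').
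\]
In particular, $D\cdot\CL\cdot\theta_2^{g-1}=g!\,(a+gb-2c)$.
\end{lemma}

\begin{proof}
Since $\alpha_1^2\equiv0$ and $\theta_2^{g+1}=0$, we have $(\delta\alpha_1+\theta_2)^{g+1}=(g+1)!\,\delta$. For integers $a,b,c$ with $b>0$, identity \eqref{square} therefore gives $(bD)^{g+1}=b^{2g}(g+1)!\,\delta$, that is,
\[
(a\alpha_1+b\theta_2+cQ)^{g+1}=(g+1)!\,(ab^g-gb^{g-1}c^2).
\]
Both sides are polynomials in $a,b,c$, so they agree identically. Differentiating $g-1$ times in $b$ and dividing by $(g+1)!/2$, we obtain
\[
D^2\cdot\theta_2^{g-1}=2\cdot g!\,(ab-c^2).
\]
The lemma is the corresponding equality of symmetric bilinear forms.
\end{proof}

From now on, put
\[
\mu=\Big(g-\frac1g\Big)(g-1)!=\Big(1-\frac1{g^2}\Big)\,g!.
\]

\begin{theorem}[Theorem \ref{intro minima}]\label{minima thm}
If $\rho(C\times J)=3$, then
\[
e_1(h_\CL^\theta)=e_2(h_\CL^\theta)=\mu,\qquad h_\CL^\theta(C_K)=(g-1)\,(g-1)!,
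\]
and there are points $x_n\in C_K(\ol K)$ with $h_\CL^\theta(x_n)=\mu$ and $\deg(x_n)\to\infty$.
\end{theorem}

\begin{proof}
A line bundle has the same degree on all fibers of $p_2$, so $a\alpha_1+b\theta_2+cQ$ has degree $a$ on $C_K$ by \eqref{fibers}. In particular $\deg(\CL_K)=g$, and Lemma \ref{pairing} gives
\[
h_\CL^\theta(C_K)=\frac{g!\,(2g-2)}{2g}=(g-1)\,(g-1)!.
\]

Let $x\in C_K(\ol K)$, and write $\bar x\equiv a\alpha_1+b\theta_2+cQ$. Then $a=\deg(x)>0$, and $b\geq gc^2/a$ by Theorem \ref{cone thm}. Hence
\begin{equation}\label{lower}
h_\CL^\theta(x)=g!\,\frac{a+gb-2c}{a}
\ \geq\ g!\,\Big(1+\frac{g^2c^2}{a^2}-\frac{2c}{a}\Big)
=\mu+g!\,\Big(\frac{gc}{a}-\frac1g\Big)^2\ \geq\ \mu.
\end{equation}

Since $\dim J\geq2$, Bertini's theorem provides a prime divisor $H_n\in|n\theta|$ for all large $n$. As $\varphi_{g,1}$ is an automorphism, $E_n=\varphi_{g,1}^{-1}(C\times H_n)$ is a prime divisor too. Its class is $n(g^3\alpha_1+\theta_2+gQ)$ by \eqref{pullback}. It has degree $ng^3>0$ on $C_K$, so it is the closure of a point $x_n\in C_K(\ol K)$ of that degree, and
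\[
h_\CL^\theta(x_n)=g!\,\frac{g^3+g-2g}{g^3}=\mu.
\]
The degrees are unbounded, so every non-empty open subset of $C_K$ contains some $x_n$. Together with \eqref{lower}, this shows that both minima are equal to $\mu$.
\end{proof}

\subsection{Arbitrary Picard number}

The two theorems of Guo--Yuan are now proved, and we turn to the complement. Here we also need Poincar\'e's formula in the form
\begin{equation}\label{poincare}
B\cdot\theta^{g-1}=(g-1)!\,\deg(i_\alpha^*B),\qquad B\in\Pic(J);
\end{equation}
see \cite[\S I.5]{ACGH85} over the complex numbers and \cite[\S2]{Mat62} in general. Over the complex numbers, identity \eqref{cycle} below can also be read off from the classical relations $\alpha_1Q=0$ and $Q^2=-2\alpha_1\theta_2$ in cohomology (cf. \cite[\S VIII.2]{ACGH85}).

\begin{theorem}[Theorem \ref{intro general}]\label{general thm}
Theorem \ref{minima thm} remains true without the assumption $\rho(C\times J)=3$.
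\end{theorem}

\begin{proof}
The assumption was used only for the bound $h_\CL^\theta(x)\geq\mu$. To prove this bound in general, we claim that for every $D\in\Pic(C\times J)$ and every $m\in\ZZ$,
\begin{equation}\label{cycle}
D\cdot(f_{m,1}^*\theta)^g=D\cdot(\theta_2+gmQ+gm^2\alpha_1)\cdot\theta_2^{g-1}.
\end{equation}
For $m=g$, the class in parentheses on the right is $g^2\CL-(g^2-1)\theta_2$. Since $f_{g,1}^*\theta$ is nef and $\bar x\cdot\theta_2^g=g!\deg(x)$, the claim gives the required inequality
\[
0\leq\bar x\cdot(f_{g,1}^*\theta)^g=g^2\deg(x)\,\big(h_\CL^\theta(x)-\mu\big).
\]

By \eqref{pullback}, the two sides of \eqref{cycle} are polynomials in $m$ with the same constant and linear terms. To find the other terms on the left, pull back by the automorphism $\varphi_{-m,1}$. This gives
\[
D\cdot(f_{m,1}^*\theta)^g=(\varphi_{-m,1}^*D)\cdot\theta_2^g=g!\,\deg(\sigma_m^*D),
\]
where $\sigma_m:C\to C\times J$ sends $x$ to $(x,-m(x-\alpha))$.

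Fix $x_0\in C(k)$, and write $D=p_1^*A+p_2^*B+Z$ with $A=D|_{C\times0}$ and $B=D|_{x_0\times J}$. Then $Z$ is trivial on $C\times0$ and on $x_0\times J$. In particular, its restriction to each $x\times J$ lies in $\Pic^0(J)$, on which $[m]^*$ is multiplication by $m$ (cf. \cite[\S8]{Mum08}). So $(\id\times[m])^*Z-mZ$ is trivial on each $x\times J$ and on $C\times0$, and hence it is trivial by the see-saw theorem (cf. \cite[\S5]{Mum08}). As $\sigma_m=(\id\times[m])\circ\sigma_1$, we get
\[
\deg(\sigma_m^*D)=\deg(A)+m\deg(\sigma_1^*Z)+m^2\deg(i_\alpha^*B).
\]
Thus the left-hand side of \eqref{cycle} has degree at most $2$ in $m$. By \eqref{poincare}, its coefficient of $m^2$ is
\[
g!\,\deg(i_\alpha^*B)=g\,(B\cdot\theta^{g-1})=g\,(D\cdot\alpha_1\cdot\theta_2^{g-1}).
\]
This agrees with the right-hand side, and the claim follows.
\end{proof}

\end{document}
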